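# Existence boundary and binding law of Cooper quartets in a one-dimensional Fermi gas with coexistent $s$- and $p$-wave interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine where the $aabb$ Cooper quartet of a one-dimensional two-component Fermi gas exists at weak coupling, and how strongly it is bound. The results are proved for every mass ratio and every cutoff above the Fermi momentum. Let $g_s=1/(k_Fa_s)$, $g_p=1/(k_Fa_p)\le0$, and $\Delta=1/g_s-|g_p|$. When $\Delta$ exceeds a constant, there is exactly one zero-momentum quartet, and it lies below every pair and trimer of any momentum. Its binding energy is obtained in closed form up to a bounded factor. At weak coupling, the binding of a trimer moving with the Fermi momentum scales approximately as the fourth power of the quartet binding. When $g_s$ is small and $-\Delta$ exceeds a constant, no quartet exists, although all three pair channels are attractive and bound. The quartet therefore disappears at $k_F^2a_s|a_p|=1+O(g_s)$, a boundary whose leading form depends on neither the masses nor the cutoff.

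## I. Introduction

Two fermions above a Fermi sea bind for any attraction [1]. Whether two such pairs bind into a quartet is a harder question, which arises in nuclear matter [2] and in multicomponent atomic gases [3]. The quartet has to be compared with its correlated fragments, whose energies are themselves exponentially small at weak coupling.

Earlier work on two-component Cooper clusters does not settle this comparison. Adhikari and Frederico argued against weak-coupling clusters because the few-body kernels have no fixed Cooper singularity [4]. That argument does not treat the two-pair threshold, where the linear dispersion of a moving pair [5] produces a new logarithm. The two-pair problem has also been solved for the reduced BCS interaction [6], which scatters only pairs at rest.

One-dimensional gases can have even- and odd-wave interactions together [7]. In vacuum, four-body states with both interactions have been computed on a lattice [8], and the dimer–dimer binding threshold has been located numerically for a related Bose mixture [9]. Above Fermi seas, pairs and trimers were compared in Refs. [10,11].

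The closest work is that of Guo [12], who added the $aabb$ quartet to this comparison for $m_a/m_b=2$ and $\Lambda/k_F=10$. The quartet was found below all pair and trimer branches at 88 sampled couplings with $g_p\ge-1.5$. A trial state showed that two odd-wave pairs bind for sufficiently weak interspecies attraction at fixed $a_p<0$, and gave a lower bound on the binding. At two strong couplings, no quartet was found numerically once the odd-wave interaction was removed. The size of the weak-coupling binding, the number of quartet states, and the extent of the quartet region remained open.

In this paper, we answer these questions at weak coupling for the same Hamiltonian. We obtain matching upper and lower bounds on the binding, prove the cluster ordering in an unbounded region of the coupling plane, and prove that the quartet is absent in a second region. The two regions approach the same curve.

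Section II defines the model, Sec. III states and discusses the results, and Sec. IV summarizes them. The proofs are in the Appendixes. We set $\hbar=k_F=m_b=1$.

## II. Theoretical framework

### A. Hamiltonian

Particles 1 and 2 belong to species $a$, and particles 3 and 4 to species $b$. Their momenta lie in $\Omega=\{|k|>1\}$ and sum to zero. We write
$$
x_j=|k_j|-1,\quad \xi_i(k)=\frac{k^2-1}{2m_i},\quad v_i=\frac1{m_i},\quad v=v_a+v_b,\quad \alpha=1-\beta=\frac{m_a}{m_a+m_b}.
$$
The kinetic energy $K$ is the sum of the four $\xi$. The antisymmetrizer is $\mathcal A=(1-\sigma_a)(1-\sigma_b)/4$, where $\sigma_i$ exchanges the two particles of species $i$.

The relative momentum is $r_{jl}=\beta k_j-\alpha k_l$ for an $ab$ pair and $(k_j-k_l)/2$ for a like pair. With $\chi(r)=\theta(\Lambda-|r|)$ and $\Lambda>1$, the form factors of the channels $\gamma=s,a,b$ are $\chi_s=\chi$ and $\chi_a=\chi_b=r\chi$. Let
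$$
A_{jl}\psi=\int dk_j\,\chi_\gamma(r_{jl})\,\psi,
$$
where the two spectator momenta are held fixed and all momenta are restricted to $\Omega$. On antisymmetric wave functions, the Hamiltonian of Ref. [12] is
$$
H=K-\sum_\gamma u_\gamma W_\gamma^\dagger W_\gamma,\qquad W_s=2A_{13}\mathcal A,\quad W_a=A_{12}\mathcal A,\quad W_b=A_{34}\mathcal A. \tag{1}
$$
The couplings $u_\gamma=|U_\gamma|/2\pi$ are
$$
\frac1{u_s}=\frac{2\pi}{vg_s},\qquad \frac1{u_i}=m_i(2\Lambda+\pi|g_p|)\quad(i=a,b), \tag{2}
$$
with $g_s>0$ and $g_p\le0$. A trimer is described in the same way, with one odd-wave channel and with $\sqrt2$ in place of 2 in $W_s$.

### B. Pair energies and breakup thresholds

Let $e$ be the kinetic energy of a pair with total momentum $Q$. Its bubble is
$$
\Pi_\gamma(Q,z)=\int dr\,\frac{\chi_\gamma(r)^2}{e+z},
$$
integrated over the Pauli-allowed momenta. A pair at rest has energy $-\varepsilon_\gamma$, where $\Pi_\gamma(0,\varepsilon_\gamma)=1/u_\gamma$. The odd-wave bindings are $\varepsilon_i=\varepsilon_p/m_i$, and $\varepsilon_p\in(0,1)$ solves
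$$
(1-\varepsilon_p)\int_1^\Lambda\frac{dp}{p^2-1+\varepsilon_p}=1+\frac\pi2|g_p|. \tag{3}
$$
We also need the velocity factor $\eta$ of an odd-wave pair,
$$
\frac1\eta=2\varepsilon_p\int_1^\Lambda\frac{p^2\,dp}{(p^2-1+\varepsilon_p)^2}
=1+\varepsilon_p\left[\frac{1+\pi|g_p|/2}{1-\varepsilon_p}-\frac{\Lambda}{\Lambda^2-1+\varepsilon_p}\right]. \tag{4}
$$
It is independent of the masses and tends to 1 as $|g_p|\to\infty$.

The two dimer-pair channels have energies $-2\varepsilon_s$ and $-z_0$, where $z_0=\varepsilon_a+\varepsilon_b$. A quartet is a state below all breakup thresholds, including those of a moving trimer and an atom. Its binding $B_4$ is measured from the lowest threshold.

Every threshold belongs to the essential spectrum of $H$. Indeed, when the fragments are translated apart, their mutual interactions and exchange overlaps vanish by the Riemann–Lebesgue lemma. This is the elementary half of the HVZ theorem [13]. It allows us to control all breakup channels through bounds on $H$ alone.

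### C. Parameters and scope

The relevant combination of couplings is
$$
\Delta=\frac1{g_s}-|g_p| .
$$
Positive constants $c$, $C$, $\Delta_*$, $g_*$ and all $O(\cdot)$ terms depend only on $m_a/m_b$ and $\Lambda$, unless stated otherwise. For operators, $O(1)$ refers to the norm. The Fermi seas are inert, so the results concern cluster energies and not thermodynamic phases.

## III. Results and discussion

### A. Binding law of the quartet

**Theorem 1.** *There is a $\Delta_*$ such that the following holds whenever $g_p\le0$ and $\Delta\ge\Delta_*$. The lowest breakup threshold is $-z_0$, and $H$ has exactly one state below it. Its binding obeys*
$$
\ln\frac{\varepsilon_p}{B_4}=\frac{\pi\eta}{2\,(g_s+1/\Delta)}+O(1). \tag{5}
$$
*At fixed $g_p$ and $g_s\to0$,*
$$
B_4=B_0(g_p)\,e^{-\pi\eta/(4g_s)}\,[1+o(1)], \tag{6}
$$
*with the positive prefactor given in Eq. (B7).*

The proof is in Appendix B. The denominator of Eq. (5) has a simple origin. Each odd-wave dimer contains one right-moving and one left-moving fermion. Two of the four $ab$ pairs therefore move in the same direction and feel the bare coupling $g_s$. The other two move in opposite directions, and their Cooper logarithm raises the coupling to $1/\Delta$ at the scale $\varepsilon_p$.

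The error in Eq. (5) is uniform in both couplings, so the formula also applies when they vanish together. For $\Delta_*\le\Delta\le g_s^{-1/2}$, it shows that $B_4$ equals $\sqrt{\varepsilon_s\varepsilon_p}$ up to a bounded factor.

For $g_p=-1$ and $\Lambda=10$, the pair binding quoted in Ref. [12] is $\varepsilon_p=0.01812$. Equation (4) then gives $\eta=0.956$, so that $B_4\propto e^{-0.751/g_s}$ on this cut.

### B. Lowest-lying cluster and moving trimers

**Theorem 2.** *Under the conditions of Theorem 1, every pair and every trimer, at any total momentum, has energy at least $-z_0$ and thus lies above the quartet. At total momentum $k_F$, the $abb$ system has exactly one bound trimer, and its binding obeys*
$$
\ln\frac{\varepsilon_p}{B_3}=\nu\,\ln\frac{\varepsilon_p}{B_4}+O(1),\qquad \nu=\frac{4(v_a+\eta v_b)}{\eta v}. \tag{7}
$$
*The same holds for $aab$ with the species interchanged.*

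The ordering found at sampled points in Ref. [12] thus holds throughout this region, for every mass ratio. Equation (7) also quantifies the separation of the binding scales. The exponent tends to 4 as $|g_p|\to\infty$, and equals 4.06 for the parameters above with $m_a=2m_b$. One factor of 2 comes from the number of $ab$ pairs. The other arises because two dimers can recoil in either direction, whereas an atom at the Fermi edge can only move outward.

### C. Absence of the quartet

**Theorem 3.** *There are $g_*$ and $\Delta_*$ such that*
$$
\inf\operatorname{spec}H=-2\varepsilon_s\qquad\text{for } g_s\le g_*,\ \ \Delta\le-\Delta_* . \tag{8}
$$
*The lowest threshold then consists of two $ab$ dimers at rest, and no quartet exists. The same is true without odd-wave interactions.*

The proof is in Appendix C. The statement is delicate because the relative motion of two Cooper pairs is marginal, so an arbitrarily small net attraction would bind them. Fermion exchange supplies a repulsion that stays finite as $g_s\to0$. Pauli blocking removes part of this repulsion, but the loss is smaller than the recoil energy of the dimers. The remainder is enough to resist a nonzero odd-wave attraction.

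### D. Existence boundary in the coupling plane

We take the same $\Delta_*$ in all three theorems. For $g_s\le g_*$ and $g_p\le0$, existence can change only within the strip $|\Delta|<\Delta_*$. Since $g_s\Delta=1-g_s|g_p|$, the boundary is
$$
k_F^2\,a_s|a_p|=1+O(g_s). \tag{9}
$$
The quartet is present on the high-density side and absent on the low-density side. A trimer and an atom can undercut both dimer-pair channels only inside the same strip.

For comparison, the weak-coupling pair bindings are
$$
\varepsilon_s\simeq2v\,\frac{\Lambda-1}{\Lambda+1}\,e^{-\pi/g_s},\qquad
\varepsilon_p\simeq4\,\frac{\Lambda-1}{\Lambda+1}\,e^{-2-\pi|g_p|}.
$$
The dimer crossing $2\varepsilon_s=z_0$ therefore approaches $\Delta=2/\pi$. At $g_p=-1$ this gives $g_s=0.61$, close to the value 0.60 of Ref. [12].

In the window sampled there, the quartet persists far beyond the crossing. Equation (9) shows that this persistence ends at weak coupling, where the existence boundary and the dimer crossing become asymptotically the same curve. The two findings do not conflict, because the absent region of Theorem 3 lies at large $|g_p|$.

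## IV. Summary and perspectives

We have located the weak-coupling existence boundary of the $aabb$ Cooper quartet for arbitrary masses. On one side, the quartet is unique, lies below all pairs and trimers, and obeys the binding law (5). On the other side, the four-body spectrum starts at two $s$-wave pairs.

We have not evaluated $g_*$ or $\Delta_*$, and we have not resolved the strip $|\Delta|<\Delta_*$. Strong interspecies attraction, $g_p>0$, and moving quartets are not covered. Locating the boundary inside the strip and including particle–hole excitations are natural next steps.

## Appendix A: Pair bubbles and the STM matrix

### 1. Bubbles

Put $n_s=2/v$, $n_i=m_i$, and $\mathcal L(t)=\ln(1+1/t)$. Uniformly in $Q$ and $z>0$,
$$
\Pi_\gamma(Q,z)=n_\gamma\mathcal L(z+|Q|)+O(1),\qquad 0\le-\partial_z\Pi_\gamma\le C/z. \tag{A1}
$$
The second bound follows from $\xi\ge cx$. For the first, let $\delta_0=\frac12\min(1,\Lambda-1)$. When $|Q|\le\delta_0$, the Pauli constraints give
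$$
\Pi_s=\sum_{\rho=\alpha,\beta}\int_{\rho|Q|}^{\Lambda-1}\frac{dx}{vx(1+x/2)+Q^2/(2m_a+2m_b)+z}, \tag{A2}
$$
$$
\Pi_i=2m_i\int_{1+|Q|/2}^{\Lambda}\frac{p^2\,dp}{p^2-1+Q^2/4+m_iz}. \tag{A3}
$$
Equation (A3) in fact holds for all $|Q|<2$, with an empty range read as zero. Linearizing at the Fermi point changes the integrands by bounded amounts, and the linearized integrals give Eq. (A1).

When $|Q|>\delta_0$, the bubble is bounded. For constituents of opposite sign, $e\ge c|Q|$. For constituents of equal sign, the integration range has length at most $|Q|-2$, and $e\ge c(|Q|-2)$. This proves Eq. (A1). Together with Eq. (2), it gives
$$
\mathcal L(\varepsilon_s)=\pi/g_s+O(1),\qquad \mathcal L(\varepsilon_p)=\pi|g_p|+O(1). \tag{A4}
$$

### 2. Skornyakov–Ter-Martirosyan (STM) matrix

We use the Birman–Schwinger principle [13] in the following form. Let $H_0+z$ be strictly positive, $W$ bounded, and $u>0$. The spectral subspace of $H_0-W^\dagger uW$ below $-z$ then has the same dimension as the negative spectral subspace of $u^{-1}-W(H_0+z)^{-1}W^\dagger$.

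For $H_0=K$ and $G=(K+z)^{-1}$, the latter operator is
$$
M_{\gamma\gamma'}(z)=\delta_{\gamma\gamma'}/u_\gamma-W_\gamma GW_{\gamma'}^\dagger .
$$
Odd-wave amplitudes are taken antisymmetric in their spectators. We write $W_p=(W_a,W_b)$, denote the odd-wave block by $M_{pp}$, and set $T=-W_pGW_s^\dagger$. Expanding $\mathcal A$ gives
$$
M_{ss}=1/u_s-\Pi_s\bigl(Q,z+\xi_a(k_2)+\xi_b(k_4)\bigr)+X_a+X_b-Y,
$$
where $Q=k_2+k_4$ and
$$
X_af=\int dk_1\frac{\chi(r_{13})\chi(r_{23})}{K+z}f(k_1,k_4),\qquad
Yf=\int dk_1\frac{\chi(r_{13})\chi(r_{24})}{K+z}f(k_1,k_3). \tag{A5}
$$
The operator $X_b$ follows by interchanging the species.

Consider any of $X_a$, $X_b$, $Y$, and the off-diagonal blocks of $M$. Fix the common spectator momentum if the two pairs share a particle, and the pair momentum otherwise. What remains is an integral operator between the momenta of two different particles, with kernel at most $C/(x+x')$ in magnitude. Hilbert's inequality states that $1/(x+x')$ has norm $\pi$ on $L^2(0,\infty)$. All these operators are therefore bounded uniformly in $z>0$, and
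$$
M(z)=\operatorname{diag}\bigl[1/u_\gamma-\Pi_\gamma(Q,z+\text{spectator energy})\bigr]+O(1). \tag{A6}
$$
The same argument applies to trimers at any total momentum.

### 3. Continuity across the sharp edges

**Lemma.** *Let $0<\varepsilon\le1$. For $|Q|\le\varepsilon$, let $Z_Q$ be a function of one or two momenta in $\Omega$. Suppose that its support is specified by a fixed finite set of step functions of linear forms in these momenta, with offsets linear in $Q$. Suppose also that*
$$
|Z_Q|\le\mathcal E=\mathrm{const}\times\prod_j(x_j+\varepsilon)^{-1},
$$
*and that $|Z_Q-Z_0|\le C|Q/\varepsilon|\,\mathcal E$ on the common support of $Z_Q$ and $Z_0$. Then*
$$
\|Z_Q-Z_0\|\le C|Q/\varepsilon|^{1/2}\|\mathcal E\|. \tag{A7}
$$

*Proof.* The common support contributes at most $C|Q/\varepsilon|\,\|\mathcal E\|$. The rest lies in finitely many strips of width $O(|Q|)$. Each factor $(x+\varepsilon)^{-2}$ has supremum $\varepsilon^{-2}$ and integral $2/\varepsilon$. Integrating across a strip first therefore bounds its contribution to the squared norm by $C|Q/\varepsilon|\,\|\mathcal E\|^2$. ∎

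In each application below, $Z_Q$ is a product of step functions, smooth numerators, and inverse energy denominators. The denominators are at least $c(x_j+\varepsilon)$ and change by $O(|Q|)$, which gives the hypotheses.

## Appendix B: Binding near the odd-wave threshold

Here $\varepsilon=\varepsilon_p$. We separate a rank-one logarithm from a bounded remainder, as in the one-body theory of weakly bound states [14,15]. The low-energy subspace is that of the two-dimer trial states of Ref. [12].

### 1. Two odd-wave dimers

The odd-wave pair Hamiltonian $h_i(Q)$ is a rank-one perturbation of a nonnegative operator. It has at most one negative eigenvalue, $E_i(Q)$. For $|Q|\ge2$ it has none, because $e\ge p^2/m_i$ implies $\Pi_i<2m_i\Lambda\le1/u_i$. For $|Q|<2$, Eq. (A3) shows that $E_i$ is nondecreasing in $|Q|$.

At $(Q,z)=(0,\varepsilon_i)$, Eq. (A3) gives $\partial_{|Q|}\Pi_i=-m_i/\varepsilon$ and $\partial_z\Pi_i=-m_i^2/(\eta\varepsilon)$, with $c\le\eta\le C$. Within a distance $c\varepsilon$ of this point, the second derivatives are $O(\varepsilon^{-2})$. The implicit function theorem yields
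$$
E_i(Q)=-\varepsilon_i+\eta v_i|Q|+O(Q^2/\varepsilon),\qquad |Q|\le q=c\varepsilon. \tag{B1}
$$

Let $H_p$ be $H$ with $u_s=0$. At fixed $Q=k_1+k_2$, it equals $h_a(Q)+h_b(-Q)$. Let $\mathcal P$ project on the products of two dimers with $|Q|\le q$. On the range of $\mathcal P$, the operator $H_p+z_0$ is multiplication by
$$
\omega(Q)=\eta v|Q|+O(Q^2/\varepsilon)\ge c|Q|.
$$
On the complement, $H_p+z_0\ge c\varepsilon$.

Let $\phi_Q$ be the normalized dimer wave function. The operator $W_s$ maps a two-dimer state with profile $F(Q)$ to $\int dQ\,F(Q)Z_Q$, where
$$
Z_Q(k_2,k_4)=2\chi(r_{13})\,\phi_Q(k_2)\,\phi_{-Q}(k_4).
$$
We have $|\phi_Q(k)|\le C\sqrt\varepsilon/(x+\varepsilon)$. By the derivative bounds above, the normalization factor changes by a relative amount $O(|Q|/\varepsilon)$. The Lemma gives
$$
\|Z_Q\|\le2,\qquad \|Z_Q-Z_0\|\le C|Q/\varepsilon|^{1/2}. \tag{B2}
$$
At $Q=0$, the factor $\chi(r_{13})$ equals one on the support, so $\|Z_0\|^2=4$.

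### 2. Separation of the logarithm

Choose $\mu=C_1\varepsilon$, with $C_1$ so large that $\mu\ge z_0+\varepsilon$ and $M_{pp}(\mu)\ge c$. To see that this is possible, distinguish two cases. If $\mu$ exceeds a suitable constant $z_*$, the bound follows from $\|W_pGW_p^\dagger\|\le C/\mu$ and $1/u_i\ge2m_i\Lambda$. Otherwise, Eqs. (A1), (A4), and (A6) give $M_{pp}(\mu)\ge c\ln[C_1/(1+z_*)]-C$.

At $z=\mu$, the resolvent of $H_p$ is
$$
R=(H_p+\mu)^{-1}=G+GW_p^\dagger M_{pp}^{-1}W_pG.
$$
Equation (A1) implies $\|W_\gamma G\|^2\le C/\mu$, and $T$ is bounded. Hence
$$
\|W_sR\|^2\le C/\varepsilon,\qquad 1/u_s-W_sRW_s^\dagger=D+O(1),
$$
where
$$
D=1/u_s-\Pi_s\bigl(k_2+k_4,\ \mu+\xi_a(k_2)+\xi_b(k_4)\bigr)\ge c\Delta-C .
$$

Now take $z=z_0+B$ with $0<B\le\varepsilon$, and use
$$
(H_p+z)^{-1}=R+(\mu-z)R^2+(\mu-z)^2R\,(H_p+z)^{-1}R. \tag{B3}
$$
Between $W_s$ and $W_s^\dagger$, the second term is $O(1)$. So is the third term on the complement of $\mathcal P$. On the range of $\mathcal P$, the third term is multiplication by
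$$
\left(\frac{\mu-z}{\mu-z_0+\omega}\right)^2\frac1{\omega+B}=\frac1{\eta v|Q|+B}+O(1/\varepsilon).
$$
We integrate this against $|Z_Q\rangle\langle Z_Q|$ over $|Q|\le q$. By Eq. (B2), replacing $Z_Q$ with $Z_0$ costs at most $C\int|Q/\varepsilon|^{1/2}dQ/|Q|=O(1)$. The Birman–Schwinger operator of $H$ relative to $H_p$ is therefore
$$
1/u_s-W_s(H_p+z)^{-1}W_s^\dagger=\widetilde D(B)-\lambda(B)|Z_0\rangle\langle Z_0|, \tag{B4}
$$
$$
\widetilde D(B)=D+O(1),\qquad \lambda(B)=\frac2{\eta v}\ln\frac\varepsilon B,
$$
uniformly in $B$.

### 3. Proof of Theorem 1

For large $\Delta$, we have $\widetilde D\ge c\Delta$. The operator (B4) then has at most one negative eigenvalue. It has none at $B=\varepsilon$, and it has one for all sufficiently small $B$, since $\lambda\to\infty$. Thus $H$ has exactly one state below $-z_0$. There is no essential spectrum below $-z_0$, so this energy is the lowest threshold.

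By continuity in $B$, the binding satisfies
$$
\frac1{\lambda(B_4)}=\langle Z_0,\widetilde D(B_4)^{-1}Z_0\rangle=\langle Z_0,D^{-1}Z_0\rangle+O(\Delta^{-2}). \tag{B5}
$$
On the support of $Z_0$, Eqs. (A1) and (A4) give
$$
D=\begin{cases}2\pi/(vg_s)+O(1),&k_2k_4>0,\\[2pt]
2\pi\Delta/v+O\bigl(1+\ln[1+(x_2+x_4)/\varepsilon]\bigr),&k_2k_4<0.\end{cases}
$$
Each region carries weight 2 in $\|Z_0\|^2$, because $|\phi_0|^2$ is even. The logarithm has a bounded mean, because $|\phi_0|^2\le C\varepsilon/(x+\varepsilon)^2$. Using $D\ge c\Delta$, we find
$$
\langle Z_0,D^{-1}Z_0\rangle=\frac v\pi\left(g_s+\frac1\Delta\right)+O(\Delta^{-2}). \tag{B6}
$$
Inverting Eq. (B5) proves Eq. (5).

At fixed $g_p$, the operator $\Theta(B)=1/u_s-\widetilde D(B)$ does not depend on $g_s$. It converges in norm as $B\to0$, by the gap on the complement of $\mathcal P$ and by dominated convergence with Eq. (B2). Expanding Eq. (B5) in $u_s$ gives
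$$
\lambda(B_4)=\frac1{4u_s}-\frac1{16}\langle Z_0,\Theta(0)Z_0\rangle+o(1).
$$
This is Eq. (6), with
$$
B_0=\varepsilon_p\exp\left[\frac{\eta v}{32}\langle Z_0,\Theta(0)Z_0\rangle\right]. \tag{B7}
$$
∎

### 4. Proof of Theorem 2

An odd-wave pair has energy at least $-\varepsilon_i>-z_0$. An $ab$ pair cannot reach $-z_0$, because $1/u_s-\Pi_s(Q,z_0)\ge c\Delta-C>0$.

For a trimer at any momentum, $H_p\ge-\max_i\varepsilon_i$, so $H_p+z_0\ge c\varepsilon$ on the whole space. Equation (B3) at $z=z_0$ then has no singular part. The Birman–Schwinger operator is at least $c\Delta-C>0$, and the trimer spectrum lies at or above $-z_0$.

For $abb$ at total momentum 1, $H_p$ equals $h_b(1-k_1)+\xi_a(k_1)$, where $k_1$ is the momentum of the $a$ atom. Its infimum is $-\varepsilon_b$. Let $\mathcal P$ project on a $bb$ dimer with $1<k_1\le1+q$. The complement has a gap $c\varepsilon$, since $k_1<-1$ forces a dimer momentum above 2. Sections B2 and B3 now apply with $z_0$ replaced by $\varepsilon_b$ and with
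$$
\omega=(v_a+\eta v_b)x_1+O(x_1^2/\varepsilon),\qquad Z_0=\sqrt2\,\phi_0(k_4),\qquad \lambda=\frac{\ln(\varepsilon/B)}{v_a+\eta v_b}.
$$
Here the recoil integral runs over $x_1>0$ only. The interacting $ab$ pair has momentum $1-k_4$. The regions $k_4<0$ and $k_4>0$ thus give the two forms of $D$ above, each with weight 1. The right side of Eq. (B6) is halved, and Eq. (7) follows. ∎

## Appendix C: Absence of binding below two $ab$ dimers

Here $\varepsilon=\varepsilon_s$ and $z=2\varepsilon$. We show that $M(z)\ge0$. The $2+2$ STM form was used by Moser and Seiringer to prove stability in three-dimensional vacuum [16]. The present estimate has to be sharp at the two-dimer threshold.

We first fix a small $\delta\le\delta_0/2$, depending only on the masses and $\Lambda$. We then take $g_s$ small, so that in particular $\varepsilon\ll\delta$.

### 1. Two dimers without exchange

Write the amplitude $f(k_2,k_4)$ as $f_Q(r)$, with $Q=k_2+k_4$ and $r=r_{24}$. Set $e=\xi_a(k_2)+\xi_b(k_4)$ and
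$$
w_Q=\frac{\chi(r)}{e+\varepsilon},\qquad D=\frac1{u_s}-\Pi_s(Q,2\varepsilon+e),\qquad d(Q)=\frac1{u_s}-\Pi_s(Q,\varepsilon).
$$
By Eq. (A5), $Y=Y_+I$. Here $I$ reverses both momenta, and $Y_+$ has the kernel $\chi(r)\chi(r')/(e+e'+2\varepsilon)$ at fixed $Q$.

A kernel $1/(\tau+\tau')=\int_0^\infty e^{-s\tau}e^{-s\tau'}ds$ is positive semidefinite. Thus $Y_+\ge0$. Since $Y_+$ commutes with $I$, we have $Y\le Y_+$, and
$$
M_{ss}\ge M_0+X_a+X_b,\qquad M_0=D-Y_+ .
$$

The identity
$$
D-d=(e+\varepsilon)\int\frac{w'\,dr'}{e+e'+2\varepsilon}
$$
shows that $M_0w_Q=d(Q)w_Q$. As in the ground-state representation of nonlocal forms [17], it gives at fixed $Q$
$$
\langle f_Q,(M_0-d)f_Q\rangle=\frac12\iint_{\chi=\chi'=1}\frac{ww'\,|f/w-f'/w'|^2}{e+e'+2\varepsilon}+\int_{\chi=0}(D-d)|f|^2 .
$$
We insert $(e+e'+2\varepsilon)^{-1}\ge\frac\varepsilon2(e+\varepsilon)^{-1}(e'+\varepsilon)^{-1}$ in both terms and obtain
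$$
\langle f,M_0f\rangle\ge\int dQ\left[d(Q)\|f_Q\|^2+\frac\varepsilon2\|w_Q\|^2\|f_Q^\perp\|^2\right]. \tag{C1}
$$
Here $f_Q^\perp$ is the part of $f_Q$ orthogonal to $w_Q$.

For $|Q|\le\delta$, we drop the $Q^2$ term in Eq. (A2) and subtract the result from $\Pi_s(0,\varepsilon)$. This gives
$$
d(Q)\ge\frac{1-\delta}v\bigl[\ln(1+\alpha t)+\ln(1+\beta t)\bigr],\qquad t=v|Q|/\varepsilon. \tag{C2}
$$
For $|Q|>\delta$, Eq. (A1) gives $d\ge1/(2u_s)$ once $g_s$ is small.

### 2. Exchange near the Fermi points

Define the core of $X_a$ by $x_4<\delta$ and $|Q|<\delta$. Let $X_a^{\rm c}$ be $X_a$ with both arguments restricted to the core, and put $Q'=k_1+k_4$. In the core, all form factors equal one, and $k_1$ and $k_2$ have the sign opposite to $k_4$. Also, $k_3$ is allowed precisely when $x_1+x_2>x_4$.

Momentum conservation implies $k_3^2+k_4^2=k_1^2+k_2^2+2QQ'$. The denominator in Eq. (A5) is therefore exactly
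$$
K+2\varepsilon=\tau_1+\tau_2+\frac{QQ'}{m_b},\qquad \tau_j=\xi_a(k_j)+\xi_b(k_j)+\varepsilon\ge vx_j+\varepsilon .
$$
Let $\Gamma_a\ge0$ be the operator with kernel $1/(\tau_1+\tau_2)$ on the core at fixed $k_4$. We bound $X_a^{\rm c}-\Gamma_a$ by Schur's test: the form of a real symmetric kernel is bounded in magnitude by that of its absolute row integral. There are two contributions.

In the blocked region $x_1+x_2<x_4$, the difference is $-1/(\tau_1+\tau_2)$. Its row integral vanishes unless $x_2<x_4$, and it is then at most
$$
\int_0^{|Q|}\frac{dx_1}{vx_1+2\varepsilon}=\frac1v\ln(1+t/2).
$$

In the allowed region, $|Q'|=|x_1-x_4|\le x_1+x_2\le CK$. The difference therefore has magnitude
$$
\frac{|QQ'|}{m_b(\tau_1+\tau_2)(K+2\varepsilon)}\le\frac{C|Q|}{x_1+x_2+\varepsilon}.
$$
By concavity of the logarithm, its row integral is at most
$$
C|Q|\ln(1+2\delta/\varepsilon)\le C\delta\ln(1+|Q|/\varepsilon)\le C\delta\,d(Q),
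$$
with constants independent of $\delta$.

The same estimates hold for $X_b$, whose blocked contribution requires $x_4<x_2$. The two blocked contributions thus never occur at the same point. Moreover, the ratio
$$
\frac{\ln(1+t/2)}{\ln(1+\alpha t)+\ln(1+\beta t)}
$$
is below 1 for every $t>0$ and tends to $1/2$ at both ends. Its supremum is therefore $1-3\vartheta$ for some $\vartheta>0$.

For small enough $\delta$, Eq. (C2) now gives $X_a^{\rm c}+X_b^{\rm c}\ge\Gamma_a+\Gamma_b-(1-2\vartheta)d$. Since $M_0\ge d\ge0$,
$$
\langle f,(M_0+X_a^{\rm c}+X_b^{\rm c})f\rangle\ge2\vartheta\mathcal N,\qquad \mathcal N=\langle f,(M_0+\Gamma_a)f\rangle. \tag{C3}
$$
From here on, $\delta$ is fixed.

### 3. Control of the threshold mode

Write $f=f^0+f^1$. For $|Q|\le\varepsilon$, let $f^0_Q=F(Q)\sqrt\varepsilon\,w_Q$ be the projection of $f_Q$ on $w_Q$, and set $f^0_Q=0$ otherwise. We have $c\le\varepsilon\|w_Q\|^2\le C$ for $|Q|\le\varepsilon$, and $d(Q)\ge c\min(|Q|/\varepsilon,1)$ everywhere. Equation (C1) gives
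$$
\|f^1\|^2+\int|Q/\varepsilon|\,|F|^2dQ\le C\mathcal N. \tag{C4}
$$
The form of $M_0$ does not couple $f^0$ to $f^1$, and $Y_+$ is bounded. Hence $\langle f^1,Df^1\rangle\le C\mathcal N$. We have $D\ge0$ everywhere, and $D\ge1/(2u_s)$ outside the core by Eq. (A1). It follows that
$$
\|1_{\rm out}f^1\|^2\le Cu_s\mathcal N. \tag{C5}
$$

We next show that
$$
\Xi\equiv\varepsilon^{-1/2}\left(\left|\int F\,dQ\right|+\int|Q/\varepsilon|^{1/2}|F|\,dQ\right)\le C\sqrt{\mathcal N}. \tag{C6}
$$
The second term is bounded by Eq. (C4) and the Cauchy–Schwarz inequality. For the first, use
$$
\frac1{\tau_1+\tau_2}-\frac{2\varepsilon}{(\tau_1+\varepsilon)(\tau_2+\varepsilon)}
=\frac{\tau_1-\varepsilon}{\tau_1+\varepsilon}\,\frac1{\tau_1+\tau_2}\,\frac{\tau_2-\varepsilon}{\tau_2+\varepsilon}.
$$
The right side is a positive semidefinite kernel. Therefore $2\|\Phi f\|^2\le\langle f,\Gamma_af\rangle\le\mathcal N$, where $\Phi$ is the uniformly bounded operator
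$$
(\Phi f)(k_4)=\sqrt\varepsilon\int_{\rm core}dk_2\,\frac{f(k_2,k_4)}{\tau_2+\varepsilon}.
$$
Together with Eq. (C4), this gives $\|\Phi f^0\|\le C\sqrt{\mathcal N}$.

On the other hand, $\Phi f^0=\int F(Q)Z_Q\,dQ$, with $Z_Q=\varepsilon\,\theta(\delta-x_4)\,w_Q/(\tau_2+\varepsilon)$. The range $x_4<\varepsilon$ alone gives $\|Z_0\|\ge c\varepsilon^{-1/2}$. The Lemma, with $\mathcal E=C/(x_4+\varepsilon)$, gives $\|Z_Q-Z_0\|\le C\varepsilon^{-1/2}|Q/\varepsilon|^{1/2}$. Writing $Z_Q=Z_0+(Z_Q-Z_0)$ bounds the first term and proves Eq. (C6).

Now let $S$ be $X_a$, $X_b$, or a component of $T$ before its spectators are antisymmetrized. Each of these keeps one spectator fixed and integrates over the other, which amounts to integrating over $Q$. Thus $Sf^0=\int F(Q)Z_Q\,dQ$, where $Z_Q$ is now $\sqrt\varepsilon\,w_Q$ times the kernel of $S$. The Lemma applies in the two outgoing momenta, with
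$$
\mathcal E=\frac{C\sqrt\varepsilon}{(x+\varepsilon)(x'+\varepsilon)},\qquad \|\mathcal E\|\le C\varepsilon^{-1/2}.
$$
It gives $\|Sf^0\|\le C\Xi$. Since $S$ is bounded, Eqs. (C4) and (C6) yield
$$
\|X_af^0\|^2+\|X_bf^0\|^2+\|Tf\|^2\le C\mathcal N. \tag{C7}
$$

### 4. Exchange outside the core

Let
$$
X_a^{\rm o}=X_a-X_a^{\rm c}=1_{\rm out}X_a+1_{\rm core}X_a1_{\rm out}.
$$
Equations (C4) and (C5) give $|\langle f^1,X_a^{\rm o}f^1\rangle|\le C\sqrt{u_s}\,\mathcal N$.

The function $1_{\rm out}f^0$ is supported at $x_4\ge\delta$, and $X_a$ conserves $k_4$. Hence $X_a^{\rm o}f^0=1_{\rm out}X_af^0$. Equations (C5) and (C7) give $|\langle f^1,X_a^{\rm o}f^0\rangle|\le C\sqrt{u_s}\,\mathcal N$.

The remaining term is $\iint F^*(Q')F(Q)\,\kappa(Q',Q)\,dQ\,dQ'$, with
$$
\kappa=\varepsilon\int_{x_4\ge\delta}dk_4\,w_{Q'}w_Q\,\frac{\chi(r_{13})\chi(r_{23})}{K+2\varepsilon}.
$$
All denominators here are at least $c\delta$, and the edges in $k_4$ move linearly with $Q$ and $Q'$. Thus $\kappa$ and its Lipschitz constants are $O(\varepsilon)$. In particular,
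$$
|\kappa(Q',Q)-\kappa(Q',0)-\kappa(0,Q)+\kappa(0,0)|\le C\varepsilon\min(|Q|,|Q'|)\le C\varepsilon|QQ'|^{1/2}.
$$
We split $\kappa$ into this double difference, the two single differences, and $\kappa(0,0)$. The term is then bounded by $C\varepsilon^2\Xi^2\le C\varepsilon^2\mathcal N$. The operator $X_b$ is treated in the same way.

### 5. Proof of Theorem 3

The terms outside the core total at most $C(\sqrt{u_s}+\varepsilon^2)\mathcal N$. For small $g_s$, Eqs. (C3) and (C7) therefore give
$$
\langle f,M_{ss}f\rangle\ge\vartheta\mathcal N\ge c\|Tf\|^2 .
$$
Equations (A1), (A4), and (A6) give $M_{pp}(2\varepsilon)\ge c|\Delta|-C$ for $\Delta<0$. When $-\Delta$ is large enough, $M_{pp}$ is positive and
$$
M_{ss}-T^\dagger M_{pp}^{-1}T\ge0 .
$$
Thus $M(2\varepsilon)\ge0$, and the Birman–Schwinger principle gives $H\ge-2\varepsilon_s$. The energy $-2\varepsilon_s$ is a breakup threshold and belongs to the spectrum, which proves Eq. (8). Removing the odd-wave attraction raises $H$ and leaves this threshold unchanged. ∎

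## References

[1] L. N. Cooper, Phys. Rev. **104**, 1189 (1956).

[2] G. Röpke, A. Schnell, P. Schuck, and P. Nozières, Phys. Rev. Lett. **80**, 3177 (1998).

[3] H. Kamei and K. Miyake, On quartet superfluidity of fermionic atomic gas, arXiv:cond-mat/0505468.

[4] S. K. Adhikari and T. Frederico, Absence of Cooper-type bound states in three- and few-electron systems, arXiv:cond-mat/9805235.

[5] R. Mendoza *et al.*, One-dimensional Cooper pairing, arXiv:1008.2970.

[6] W. V. Pogosov, M. Combescot, and M. Crouzeix, Two-Cooper-pair problem and the Pauli exclusion principle, arXiv:0911.1688.

[7] K. G. Jackson *et al.*, Phys. Rev. X **13**, 021013 (2023).

[8] Z. Li and S. T. Nguyen, Lattice regularization of non-relativistic interacting fermions in one dimension, arXiv:2601.04244.

[9] A. Pricoupenko and D. S. Petrov, Dimer-dimer zero crossing and dilute dimerized liquid in a one-dimensional mixture, arXiv:1802.02113.

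[10] Y. Guo and H. Tajima, Phys. Rev. B **107**, 024511 (2023).

[11] Y. Guo, Phys. Rev. B **113**, 054512 (2026).

[12] Y. Guo, Finite-momentum trimers and Cooper quartets in a one-dimensional Fermi gas with coexistent $s$- and $p$-wave interactions, arXiv:2609.37032.

[13] M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV: Analysis of Operators* (Academic Press, New York, 1978).

[14] B. Simon, Ann. Phys. (N.Y.) **97**, 279 (1976).

[15] C. Hainzl and R. Seiringer, Math. Nachr. **283**, 489 (2010).

[16] T. Moser and R. Seiringer, Stability of the 2+2 fermionic system with point interactions, arXiv:1801.07925.

[17] R. L. Frank, E. H. Lieb, and R. Seiringer, J. Amer. Math. Soc. **21**, 925 (2008).
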